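\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\id}{\mathit{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title{Frame expansions with erasures:\\ the optimal probability of reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source in $\R^n$ is expanded in a uniform tight frame, and a random set of
coefficients, of average size $k$, reaches the receiver. We prove that for every
$k\ge Cn/\e^2$ the linear reconstruction has error at most $\e$ with probability at
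least $\exp(-Cnq)$, where $q$ is the probability that a Poisson variable of mean
$k/n$ exceeds $(1+\e)k/n$. The repeated orthonormal basis attains this bound, so it
is the worst frame up to a constant in the exponent. For large $k$ the result supplies
the factor missing from the matrix Chernoff bound. For $k\sim n/\e^2$ it gives the
optimal worst-case count of good subsets in the Kadison--Singer problem. The proof
follows the roots of a stable polynomial while the coefficients arrive.
\end{abstract}

\section{Introduction}

Redundant expansions protect a signal against the loss of packets. In the scheme of
Goyal, Kova\v{c}evi\'c and Kelner \cite{GKK}, a source $x\in\R^n$ is encoded by its
$m$ coefficients in a tight frame. Each coefficient survives transmission
independently with probability $k/m$, and the receiver forms the rescaled partial
expansion from those that survive. We study the following question.

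\begin{quote}
{\em Given $n$, $k$ and $\e$, how small can a frame make the probability that all
sources are reconstructed with relative error at most $\e$?}
\end{quote}

Vershynin \cite{V}, building on Rudelson's selection theorem \cite{R}, proved that
for $k\ge C(n/\e^2)\log(n/\e^2)$ the error exceeds $\e t<1$ with probability at most
$Ce^{-t^2}$. The logarithm of $n$ is needed for an orthonormal basis with repeated
elements, and this suggests that the repeated basis is the worst frame.

Later work goes in two directions. Put
\[
\la=k/n,\qquad I(\e)=(1+\e)\log(1+\e)-\e .
\]
The matrix Chernoff inequality (see \cite{AW}, \cite{O}, \cite{T1}) bounds the
probability of failure by $2ne^{-\la I(\e)}$. There are refinements which take into
account the structure of the particular frame \cite{BH}, \cite{T2}. The Chernoff
bound is void when $\e^2\la$ is small compared with $\log n$. In that range, the
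solution of the Kadison--Singer problem by Marcus, Spielman and Srivastava \cite{MSS}
and its extension by Kyng, Luh and Song \cite{KLS} show that success is still
possible, provided $\e^2\la\ge C$. Akbas and Sra \cite{AS2} recently made this
quantitative. Their Boolean small-ball inequality, which also covers matrices of
higher rank, gives for $k=m/2$ the probability of success
$\exp(-Cn/(\e^2\la))$.

Neither estimate has the right order. The following one does, in both ranges and
between them.

\begin{theorem}\label{main}
Let $0<\e\le1$ and $k\ge Cn/\e^2$, and let $N$ be a Poisson variable with mean
$\la=k/n$. For every uniform tight frame in $\R^n$, the linear reconstruction has
relative error at most $\e$ for all sources with probability at least
\[
\P\{|N-\la|\le\e\la\}^{Cn}.
\]
\end{theorem}

With $C=1$, this expression is the probability of success for an orthonormal basis
repeated a large number of times. Its logarithm is of order $-nq$, where
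\begin{equation}\label{q}
q=\frac{e^{-\la I(\e)}}{\e\sqrt\la}.
\end{equation}
When $nq$ is small, Theorem \ref{main} contains the theorem of \cite{V} and improves
the matrix Chernoff bound by a factor of order $\e\sqrt\la$. For scalar sums this is
the ``missing factor'' of Talagrand \cite{Ta}, see also \cite{Be}. When $nq$ is
large, the theorem replaces $1/(\e^2\la)$ in the exponent of \cite{AS2} by the
exponentially smaller quantity $q$. We also compare a frame with the repeated basis
of the {\em same} size, and we show that the constant in the exponent cannot be
dropped.

The proof has two parts. The first is an inequality for determinants, which shows
that the number of outlying eigenvalues of the random frame operator has exponential
moments like those for the basis. The second excludes the outliers altogether. We
let the coefficients arrive in continuous time and keep the roots of a stable
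polynomial behind a slowly moving wall. The polynomial, and the bound on its initial
roots, come from \cite{KLS}, which uses the method of \cite{MSS}. Determinantal
weights vanishing at the boundary were used for small-ball estimates in \cite{AS1},
\cite{AS2}, and other potentials for the Kadison--Singer problem appear in
\cite{EJ}, \cite{Ka}. Our weight is almost constant away from the wall, so that only
the outliers have to be paid for.

Section \ref{s:frames} gives the precise statements and their optimality. The two
tools are developed in Sections \ref{s:det} and \ref{s:stable}, and they are
combined in Section \ref{s:proof}.

\section{Tight frames and their random parts}\label{s:frames}

We write $x\otimes x$ for the operator $z\mapsto\langle x,z\rangle x$. Unit vectors
$(x_i)_{i=1}^m$ form a {\em uniform tight frame} in $\R^n$ if
\[
\sum_{i=1}^m x_i\otimes x_i=s\cdot\id,\qquad s=m/n .
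\]
Let $0<k<m$ and $p=k/m$, so that $\la=ps$. The random set $\s$ contains each index
independently with probability $p$, and
\[
S=\sum_{i\in\s}x_i\otimes x_i .
\]
The receiver computes $\frac nkSx$ or, as in \cite{V}, $\frac n{|\s|}Sx$. An empty
$\s$ counts as a failure in the second case. The letters $C,c,C_1,\dots$ denote
positive absolute constants, and $C,c$ may change between occurrences. Note that
$\e^2/3\le I(\e)\le\e^2/2$ for $0<\e\le1$.

\begin{theorem}\label{full}
Let $0<\e\le1$ and $k\ge Cn/\e^2$, and define $q$ by \eqref{q}. Every uniform tight
frame satisfies
\begin{align}
\P\Big\{\Big\|\id-\frac nkS\Big\|\le\e\Big\}&\ge\exp(-Cnq),\label{mean}\\
\P\Big\{\Big\|\id-\frac n{|\s|}S\Big\|\le\e\Big\}&\ge\exp(-Cnq).\label{actual}
\end{align}
\end{theorem}

For frames of a given size, the Poisson tail can be replaced by the binomial one.
Put
\[
D(x)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p},\qquad
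q_s=\frac{e^{-sD((1+\e)p)}}{\e\sqrt\la}.
\]

\begin{theorem}\label{size}
Let $p\le1/2$, $0<\e\le1/2$ and $k\ge Cn/\e^2$. Then \eqref{mean} holds with $q_s$
in place of $q$.
\end{theorem}

The case $p>1/2$ is covered by applying this to the set of lost coefficients, whose
frame operator is $s\cdot\id-S$. Both theorems are optimal.

\begin{proposition}\label{opt}
Let the frame be an orthonormal basis repeated $s$ times.
\begin{enumerate}
\item[(i)] Under the hypotheses of Theorem \ref{size}, the probability in
\eqref{mean} is at most $\exp(-cnq_s)$.
\item[(ii)] Under the hypotheses of Theorem \ref{full}, and for all large $s$, the
probability in \eqref{mean} is at most $\exp(-cnq)$. So is the probability in
\eqref{actual}, provided $n\ge C(\e^2\la)^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The eigenvalues of $S$ are independent binomial variables $N_1,\dots,N_n$. By
Stirling's formula, $\P\{N_1=j\}\ge cj^{-1/2}e^{-sD(j/s)}$. There are at least $1/\e$
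integers $j$ with $1/\e<j-(1+\e)\la\le3/\e$. For these,
$sD(j/s)\le sD((1+\e)p)+C$, because $D'=O(\e)$ in this range. Hence
\begin{equation}\label{stirling}
\P\{N_1>(1+\e)\la+1/\e\}\ge cq_s .
\end{equation}
Since $q_s\to q$ as $s\to\infty$, this proves the claims about \eqref{mean}.

The scalar Chernoff bound gives
\begin{equation}\label{card}
\P\Big\{\big||\s|-k\big|>\frac n{2\e}\Big\}\le2\exp\Big(-\frac n{12\e^2\la}\Big).
\end{equation}
Outside this event, success in \eqref{actual} forces $N_j\le(1+\e)\la+1/\e$ for all
$j$, which has probability at most $e^{-x}$ with $x=cnq$. If $n\ge C(\e^2\la)^2$,
the right side of \eqref{card} is at most $xe^{-x}/2$. The sum of the two bounds is
at most $e^{-x/2}$.
\end{proof}

Letting $s\to\infty$ in \eqref{stirling} gives $\P\{|N-\la|\le\e\la\}\le e^{-cq}$, so
Theorem \ref{main} follows from Theorem \ref{full}. We also obtain the required
number of coefficients up to an additive term $O(n/\e^2)$.

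\begin{corollary}
Let $0<\e\le1$, $0<\delta\le cn$ and $T=\log(n/\delta)$. For every uniform tight
frame, both reconstructions have error at most $\e$ with probability at least
$e^{-\delta}$ if
\[
k\ge\frac n{I(\e)}\Big(T-\frac12\log T+C\Big).
\]
If $Cn/\e^2\le k\le\frac n{I(\e)}(T-\frac12\log T-C)$ and $n\ge CT^2$, this fails for
both reconstructions for a repeated basis.
\end{corollary}

\begin{proof}
With $z=\la I(\e)$, the number $q$ is of order $e^{-z}/\sqrt z$. Apply Theorem
\ref{full} and Proposition \ref{opt}.
\end{proof}

\noindent{\bf Remarks.}
1. {\em The basis is not exactly the worst frame.} Let $n=2$, and let
$b=(1+\e)\la$ be an integer. Take two orthonormal bases $(e_1,e_2)$ and
$(e_1',e_2')$ at a small angle, and repeat each at least $b$ times. An outcome that
fails in \eqref{mean} at angle zero also fails at all small angles. The outcome
consisting of $b$ copies of $e_1$ and $b$ copies of $e_2'$ succeeds at angle zero,
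but has $\|S\|>b$ at small positive angles. So this frame is strictly worse than the
repeated basis of the same size.

2. {\em The range of $k$ in \eqref{mean} is optimal.} For an equiangular tight frame
one has $\langle x_i,x_j\rangle^2=\frac{m-n}{n(m-1)}$ for $i\ne j$. (See \cite{FMT}
for such frames of large redundancy.) Therefore
\[
\tr(S-\la\,\id)^2\ge\tr S^2-\frac{|\s|^2}n=\frac{|\s|(m-|\s|)(n-1)}{n(m-1)} .
\]
Success with $\e\le1/2$ requires $k/2\le|\s|\le3k/2$. If $n\ge2$ and $m\ge3k$, it is
thus impossible for $k<n/(8\e^2)$.

3. We prove \eqref{mean} in greater generality. The vectors may have norms at most
$1$ and may be received with different probabilities $0<p_i<1$, as long as
$\sum p_i\,x_i\otimes x_i=\la\,\id$.

\section{Determinants and outlying eigenvalues}\label{s:det}

Divided differences of a function $u$ are denoted by $u[x_1,\dots,x_j]$.

\begin{lemma}\label{step}
Let $\psi>0$ be a $C^4$ function on an interval $J$ such that
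\begin{equation}\label{four}
(\partial_x-\partial_y)^4\,\psi(x)\psi(y)\ge0\quad\text{on }J\times J .
\end{equation}
Let $A$ be symmetric, $e$ a unit vector, and $A_r=A+r\,e\otimes e$. Suppose that
$[\beta,\beta+1]\subset J$ for all eigenvalues $\beta$ of $A_r$, $0\le r\le1$. Then
\begin{equation}\label{onestep}
\det\psi(A_1)\le\det\psi(A)\cdot\big\langle\psi(A+\id)\psi(A)^{-1}e,e\big\rangle .
\end{equation}
Also, if $\psi>0$ is smooth, convex and monotone on $\R$, then $\det\psi(A_r)$ is
convex in $r$.
\end{lemma}

\begin{proof}
Let $\nu_r$ be the spectral measure of $A_r$ at $e$. We use the standard formulas
\[
\frac d{dr}\log\det\psi(A_r)=\int\frac{\psi'}\psi\,d\nu_r,\qquad
\frac d{dr}\int u\,d\nu_r=\iint u[x,y]\,d\nu_r(x)\,d\nu_r(y).
\]
Put $b=1-r$ and $G(r)=\det\psi(A_r)\int\psi(x+b)\psi(x)^{-1}d\nu_r(x)$. Then
\eqref{onestep} says that $G(1)\le G(0)$. Write $x=z+d$, $y=z-d$, and for fixed $z$
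let $W(d)=\psi(x+b)\psi(y)-\psi(y+b)\psi(x)$. Differentiating and symmetrizing in
$x,y$, we get
\[
G'(r)=\det\psi(A_r)\iint\frac{W(d)/d-W'(d)}{2\psi(x)\psi(y)}\,d\nu_r(x)\,d\nu_r(y).
\]
Now $W(d)=\Psi(b/2+d)-\Psi(b/2-d)$, where $\Psi(v)=\psi(z+b/2+v)\psi(z+b/2-v)$. The
function $\Psi''$ is even, and it is convex by \eqref{four}. So $W''\ge0$ for
$d\ge0$. As $W$ is odd, $W(d)/d\le W'(d)$, and $G'\le0$.

The same formulas give
\[
\frac{d^2}{dr^2}\det\psi(A_r)=\det\psi(A_r)\iint
\frac{\psi(y)\psi'[x,y]+\psi'(y)(\psi'(x)-\psi[x,y])}{\psi(x)\psi(y)}\,d\nu_r\,d\nu_r .
\]
The integrand is symmetric in $x,y$. If $\psi$ is convex, both terms of the numerator
are nonnegative for $x\ge y$ when $\psi$ increases, and for $x\le y$ when $\psi$
decreases.
\end{proof}

Call a positive $C^4$ function $F$ a {\em profile} on $J$ if there is an exponential
$E(x)=be^{\omega x}$, with $b>0$ and $\omega\ne0$, such that on $J$
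\begin{equation}\label{profile}
|F^{(i)}-\omega^iF|\le\tfrac12|\omega|^iF,\qquad
|(F-E)^{(i)}|\le C_0|\omega|^i,\qquad0\le i\le4 .
\end{equation}
Here $C_0$ is an absolute constant, large enough for the examples below. Profiles are
convex and monotone.

\begin{lemma}\label{admissible}
There is an absolute $\eta_0\in(0,1)$ such that $\psi=1+\eta F$ satisfies
\eqref{four} for every profile $F$ and all $0<\eta\le\eta_0$.
\end{lemma}

\begin{proof}
Let $U=(\partial_x-\partial_y)^4F(x)F(y)$. The first condition in \eqref{profile}
gives $|U|\le C\omega^4F(x)F(y)$. Since $\partial_x-\partial_y$ annihilates
$E(x)E(y)$, the second gives $|U|\le C\omega^4(F(x)+F(y)+1)$. Together they yield
$|U|\le C\omega^4(F(x)+F(y))$. The left side of \eqref{four} equals
$\eta(F^{(4)}(x)+F^{(4)}(y))+\eta^2U$, and $F^{(4)}\ge\omega^4F/2$.
\end{proof}

Fix a smooth $\Pi:\R\to(0,1]$ with $\Pi(v)=e^{2v}$ for $v\le-1$ and $\Pi(v)=1$ for
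$v\ge0$. Then $|\Pi^{(i)}(v+v')|\le C\Pi(v)$ for $i\le4$ and bounded $v'$. Let
$\kappa\le1/2$ be a small absolute constant. For $0<|\theta|\le3$ and $x_0\in\R$, put
\begin{equation}\label{F}
F(x)=e^{\omega(x-x_0)}\,\Pi(\kappa\theta(x-x_0)),\qquad\omega=(1-\kappa)\theta .
\end{equation}
By the Leibniz rule, $F$ is a profile on $\R$. So is every average $\E F(x+X)$ with
$\E e^{\omega X}<\infty$. Moreover,
$F(x)\le Ce^{\theta(x-x_0)}e^{-\kappa|\theta||x-x_0|}$. Suppose that $X$ is integer
valued and that, after its law is tilted by $e^{\theta X}$, its atoms are at most
$C/\sqrt v$. Summing a geometric series, we obtain
\begin{equation}\label{scalar}
\E F(X)\le\frac{Ce^{-\theta x_0}\,\E e^{\theta X}}{1+|\theta|\sqrt v}.
\end{equation}
This is the origin of the missing factor.

\begin{proposition}\label{count}
Let $0<|\theta|\le3$, $a\ge0$ and $y\in\R$. Let $\nu$ be the number of eigenvalues
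$\beta$ of a random operator $Z$ on $\R^n$ with $\theta\beta\ge\theta y$. Then
\[
\log\E e^{a\nu}\le\frac{Cn\,e^{2a-\theta y}\,\mathcal M}{1+|\theta|\sqrt v}
\]
in each of the following cases.
\begin{enumerate}
\item[(i)] $Z=\sum\xi_i\,e_i\otimes e_i$ with unit vectors $e_i$ and independent
$\xi_i\in[0,1]$, where $\E Z=v\cdot\id$; and $\mathcal M=\exp(v(e^\theta-1))$.
\item[(ii)] $Z=S$ as in Section \ref{s:frames}, with $p\le1/2$ and $v=ps$; and
$\mathcal M=(1-p+pe^\theta)^s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta\le\eta_0$ be a small absolute constant. Take $F$ from \eqref{F} with
$\omega(y-x_0)=a+\log(1/\eta)$, and let $\psi=1+\eta F$. Then
$e^{a\nu}\le\det\psi(Z)$ and $e^{-\theta x_0}\le Ce^{2a-\theta y}$. We may assume
that $v>0$.

(i) The variable $\xi_i$ is dominated in the convex order by a Poisson variable with
the same mean. By the last part of Lemma \ref{step}, we may replace $Z$ by $Z_v$,
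where $Z_r=\sum N_i(r)\,e_i\otimes e_i$ and the $N_i$ are independent Poisson
processes with rates $w_i=\E\xi_i/v$. Note that $\sum w_i\,e_i\otimes e_i=\id$. Let
$N(r)$ be a Poisson process of rate $1$, and $\psi_r(x)=\E\psi(x+N(r))$. By
\eqref{onestep},
\[
\sum_iw_i\Big(\frac{\det\psi_r(A+e_i\otimes e_i)}{\det\psi_r(A)}-1\Big)
\le\tr\frac{\psi_r(A+\id)-\psi_r(A)}{\psi_r(A)}=\partial_r\log\det\psi_r(A).
\]
Hence $\E\det\psi_{v-r}(Z_r)$ is nonincreasing in $r$, and
\[
\E\det\psi(Z)\le\big(\E\psi(N(v))\big)^n .
\]
Now apply \eqref{scalar}.

(ii) The rate of arrivals now depends on the state, and we need an approximate
solution of the backward equation at non-integer points. Let $0\le\pi\le p$ and
$M=1-\pi+\pi e^\omega$. Let $b_j$ be binomial with parameters $(j,\pi)$, and
$G(x,j)=\E F(x+b_j)$. Let $B$ be the cardinal B-spline supported on $[0,6]$. It is
nonnegative and $C^4$, and its integer translates sum to $1$. For $0\le x\le s+1$
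put $x'=s+20-x$ and
\[
F_\pi(x)=\sum_jB(x'-j)\,M^{x'-j}\,G(x,j).
\]
Only terms with $x'-6<j<x'$ contribute, and $F_0=F$.

We check that $F_\pi$ is a profile on $[0,s+1]$. Let $\tilde\E$ refer to the law of
$b_j$ tilted by $e^{\omega b_j}$, which is again binomial. Then $F_\pi=E_\pi\Pi_\pi$,
where
\[
E_\pi(x)=e^{\omega(x-x_0)}M^{x'},\qquad
\Pi_\pi(x)=\sum_jB(x'-j)\,\tilde\E\,\Pi(\kappa\theta(x+b_j-x_0)).
\]
The exponent of $E_\pi$ is $\omega-\log M$, of absolute value between $c|\theta|$ and
$|\theta|$. The derivative of a B-spline is the difference of two translates of the
B-spline of lower order. Summation by parts therefore turns each derivative of $B$
into a difference in $j$. Under $\tilde\E$ this becomes a unit difference in $x$,
multiplied by a number in $[0,1]$. It follows that
$|\Pi_\pi^{(i)}|\le C(\kappa|\theta|)^i\Pi_\pi$ for $i\le4$, which gives the first
condition in \eqref{profile} if $\kappa$ is small. Since $1-\Pi$ vanishes on
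$[0,\infty)$, the same computation bounds the $i$-th derivative of $E_\pi-F_\pi$ by
\[
C|\theta|^i\max_{|j-x'|\le10}
\E\big[e^{\omega(x+b_j-x_0)};\ \theta(x+b_j-x_0)\le C\big]\le C|\theta|^i .
\]
This is the second condition.

Next, $(1-\pi)\partial_\pi G(x,j)=j\,(G(x+1,j-1)-G(x,j))$, and $F_\pi(x+1)$ is
obtained from $F_\pi(x)$ by replacing $G(x,j)$ with $G(x+1,j-1)$. In the relevant
terms $j=s-x+O(1)$ and $G(x+1,j-1)\le CG(x,j)$. Therefore, for $0\le x\le s$,
\[
(1-\pi)\partial_\pi F_\pi(x)=(s-x)(F_\pi(x+1)-F_\pi(x))+O(F_\pi(x)).
\]
For a suitable $C_1$, the function $\psi_\pi=1+\eta e^{C_1\pi}F_\pi$ thus satisfies
\begin{equation}\label{super}
(1-\pi)\partial_\pi\psi_\pi(x)\ge(s-x)(\psi_\pi(x+1)-\psi_\pi(x)),\qquad0\le x\le s.
\end{equation}
It also satisfies \eqref{four} if $\eta\le\eta_0e^{-C_1}$.

Let each index arrive at rate $1$, let $\pi$ decrease from $p$ to $0$ at speed
$1-\pi$, and let $A$ be the current frame operator. At the end, $A$ has the law of
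$S$. The operators $x_i\otimes x_i$ that have not arrived sum to $s\cdot\id-A$. By
\eqref{onestep} and \eqref{super}, $\E\det\psi_\pi(A)$ is nonincreasing in time. So
$\E\det\psi(S)\le\psi_p(0)^n$. Finally, \eqref{scalar} applied to $b_j$ with
$s\le j\le s+20$ bounds $F_p(0)$ as required.
\end{proof}

\section{Stable polynomials and the theorem of Kyng, Luh and Song}\label{s:stable}

A real polynomial is {\em stable} if it does not vanish when all its variables lie in
the open upper half-plane. We use the following standard facts, see \cite{W},
\cite{MSS}. If $B$ is symmetric and the $A_i$ are positive semidefinite, then
$\det(y\,\id-B+\sum z_iA_i)$ is stable. Differentiation, substitution of real values,
and the operators $1-a(\partial_z+\partial_w)$ with $a\ge0$ map stable polynomials
to stable polynomials or to zero. Finally, if $f(y)+zg(y)$ is stable, $f$ is monic
and $\deg g<\deg f$, then
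\begin{equation}\label{pick}
\frac{g(y)}{f(y)}=\sum_r\frac{\alpha_r}{y-r},\qquad\alpha_r\ge0,
\end{equation}
where $r$ runs over the distinct roots of $f$. In this case $f\mp g$ is the
characteristic polynomial of $R\pm v\otimes v$ for some vector $v$, where $R$ is
diagonal with characteristic polynomial $f$. In particular, its roots interlace those
of $f$.

\begin{theorem}[{\cite[Section 5]{KLS}}]\label{kls}
Let $\xi_i$ be independent, centered, finitely supported random variables, and let
$\sum\E\xi_i^2\,(x_i\otimes x_i)^2\le\tau\,\id$. Then the largest root of
$\E\det\big(y^2\id-(\sum\xi_i\,x_i\otimes x_i)^2\big)$ is at most $4\sqrt\tau$.
\end{theorem}

Let $\|x_i\|\le1$, $u_i\ge0$ and $\sum u_i\,x_i\otimes x_i\le\tau\,\id$. For a
symmetric operator $B$ on $\R^n\oplus\R^n$, define
\[
P_B(y,z,w)=\prod_i(1-u_i\partial_{z_i}\partial_{w_i})
\det\Big(y\,\id-B+\sum_i(z_i\,x_i\otimes x_i)\oplus(w_i\,x_i\otimes x_i)\Big)
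\]
and $f_B(y)=P_B(y,0,0)$. The determinant is affine in each $z_i$ and each $w_i$. On
such polynomials, $1-u\partial_z\partial_w$ acts as
$1-\sqrt u(\partial_z+\partial_w)$ followed by the shift of $z$ and $w$ by $\sqrt u$.
Hence $P_B$ is stable, and $f_B$ is monic of degree $2n$ with real roots.

\begin{lemma}\label{weyl}
Let $r_j$ be the roots of $f_B$ and $\beta_j$ the eigenvalues of $B$, both in
nonincreasing order. Then $r_j\le\beta_j+4\sqrt\tau$ for all $j$.
\end{lemma}

\begin{proof}
For $B=0$ this is Theorem \ref{kls} with $\xi_i=\pm\sqrt{u_i}$. For any vector $v$,
the polynomial $f_{B-z\,v\otimes v}(y)$ is stable in $(y,z)$ and affine in $z$. By
\eqref{pick}, adding $v\otimes v$ to $B$ moves each root up, but not beyond the
previous position of the next larger root. Now $B\le\beta_j\id+B'$ with $B'\ge0$ of
rank less than $j$. So $r_j$ is at most the largest root of
$f_{\beta_j\id}(y)=f_0(y-\beta_j)$.
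\end{proof}

We now introduce the weight. Let
\[
\chi(y)=\frac2{\sqrt\pi}\int_y^0e^{-v^2}dv,\qquad h=-\chi'/\chi,\qquad
\Gamma(f)=\prod_j\max(\chi(r_j),0),
\]
where $r_j$ are the roots of a real-rooted polynomial $f$, with multiplicity. Then
$0\le\Gamma(f)\le1$, and $\Gamma(f)>0$ exactly when all roots are negative. Near such
an $f$, the product $\prod\chi(r_j)$ is an analytic function of the coefficients. By
the argument principle, the derivative of its logarithm in the direction $g$ is
\[
\Lambda(g)=\Res(hg/f).
\]
Here and below, $\Res$ denotes the sum of the residues at the roots of $f$.

The next lemma is the main estimate. A step which pushes some roots up and others
down has a second order cost, and only roots near the origin contribute to it.

\begin{lemma}\label{core}
Let $P=f(y)+zg_1(y)+wg_2(y)+zw\,g_{12}(y)$ be stable. Suppose that $f$ is monic of
degree $N$ with negative roots, $\deg g_1=\deg g_2=N-1$, and $\deg g_{12}\le N-2$.
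Write
\[
\frac{g_1+g_2}f=\sum_r\frac{\mu_r}{y-r},\qquad\vartheta=\sum_r\mu_r,\qquad
H=\sum_r\mu_r\frac{e^{-r^2/2}}{|r|},
\]
and let $g=P(\cdot,-1,1)-f=-g_1+g_2-g_{12}$. If $\vartheta\le c$, then
\[
\frac{\Gamma(f+g)}{\Gamma(f)}\ge1+\Lambda(g)-C\vartheta H,\qquad
\Lambda(g_{12})\ge-C\vartheta H .
\]
\end{lemma}

\begin{proof}
{\em Partial fractions.} By \eqref{pick}, $g_1/f$ and $g_2/f$ have simple poles with
residues $\alpha_r,\alpha_r'\ge0$, and $\mu_r=\alpha_r+\alpha_r'$. Likewise
$g_{12}/g_1$ has simple poles with nonnegative residues. For real $y$, the polynomial
$P(y,\cdot,\cdot)$ is stable or zero, which forces $g_1g_2-fg_{12}\ge0$. So on the
real line $g_1g_2-fg_{12}=|g_0|^2$ for a complex polynomial $g_0$ of degree less than
$N$, and
\[
\Big|\frac{g_0}f\Big|^2=\frac{g_1}f\Big(\frac{g_2}f-\frac{g_{12}}{g_1}\Big).
\]
Thus $g_0/f$ has simple poles, with residues of modulus at most
$\sqrt{\alpha_r\alpha_r'}$. Consequently
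\begin{equation}\label{double}
\frac{g_{12}}f=\sum_{r,r'}\frac{\gamma_{rr'}}{(y-r)(y-r')},\qquad
|\gamma_{rr'}|\le2\mu_r\mu_{r'} .
\end{equation}
Put $\rho=g/f$, $a=g_1(0)/f(0)$, $a'=g_2(0)/f(0)$ and $A=a+a'=\sum\mu_r/|r|$. The
roots of $g_1$ are negative, so
\begin{equation}\label{zero}
0\le g_{12}(0)/f(0)\le aa' .
\end{equation}
Note also that $A\le2H+\vartheta$.

{\em A series for the ratio.} The entire function $\chi(y)/y$ has no real zeros, and
$\chi\to1$ as $\operatorname{Re}y\to-\infty$ in horizontal strips. So there is an
absolute $d\in(0,1)$ such that $\varphi(y)=\log(-\chi(y)/y)$ is analytic, with
bounded derivative, on the $d$-neighborhood of $(-\infty,0]$. We have
$h=-1/y-\varphi'$.

The polynomial $f+g$ arises from $f$ by a negative and then a positive perturbation
of rank one. Hence its roots are real, and at most one of them is nonnegative. On the
boundary of the $d/2$-neighborhood of $[\min r,0]$ we have $|\rho|\le1/2$, if $c$ is
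small. Rouch\'e's theorem and the argument principle give
\begin{equation}\label{ratio}
\frac{\Gamma(f+g)}{\Gamma(f)}=\max(1+\rho(0),0)\,e^\Delta,\qquad
\Delta=\sum_{l\ge1}\frac{(-1)^l}l\Res(\varphi'\rho^l).
\end{equation}
For analytic $u$ and roots $r_1,\dots,r_j$ of $f$, possibly repeated,
$\Res\big(u/\prod(y-r_i)\big)=u[r_1,\dots,r_j]$. By the Hermite--Genocchi and Cauchy
formulas, this is at most $d^{1-j}\sup|u|$ in modulus, the supremum being taken over
the $d$-neighborhood of $(-\infty,\max r_i]$. With \eqref{double} we get
\[
|\Res(\varphi'\rho^l)|\le(C\vartheta)^l,\qquad
|\Res(\varphi'g_{12}/f)|\le C\vartheta^2 .
\]
Since the residues of $\rho^l/y$ at all its poles sum to zero,
\begin{equation}\label{split}
\Res(h\rho^l)=\rho(0)^l-\Res(\varphi'\rho^l).
\end{equation}
Similarly $\Lambda(g_{12})=g_{12}(0)/f(0)-\Res(\varphi'g_{12}/f)$.

{\em Case $H\ge\vartheta$.} Here $A\le3H$, and
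$\Lambda(g_{12})\ge-C\vartheta^2\ge-C\vartheta H$. By \eqref{zero},
\[
(1-a)(1+a')\le1+\rho(0)\le1+a' .
\]
Suppose that $1+\rho(0)\ge0$. Considering $a\le1$ and $a>1$ separately, we see that
$|\rho(0)|\le2A$. By \eqref{ratio} and \eqref{split},
\[
\frac{\Gamma(f+g)}{\Gamma(f)}-1-\Lambda(g)
=\rho(0)(e^\Delta-1)+\big(e^\Delta-1+\Res(\varphi'\rho)\big)
\ge-C\vartheta A-C\vartheta^2 .
\]
If $1+\rho(0)<0$, then $A\ge a>1$, and the left side is at least
$\Res(\varphi'\rho)\ge-C\vartheta A$. Both bounds suffice.

{\em Case $H<\vartheta$.} Here $A\le3\vartheta$ and $|\rho(0)|<1$. So \eqref{ratio}
and \eqref{split} give
\begin{equation}\label{series}
\log\frac{\Gamma(f+g)}{\Gamma(f)}=\sum_{l\ge1}\frac{(-1)^{l-1}}l\Res(h\rho^l).
\end{equation}
Write $h(y)=h_0(y)\cdot(-1/y)$. For $r\le0$, the analytic function $h_0=y\chi'/\chi$
is bounded by $Ce^{-r^2/2}$ on the $d$-neighborhood of $(-\infty,r]$. For
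$r_1\le\dots\le r_j<0$, the Leibniz rule for divided differences yields
\[
|h[r_1,\dots,r_j]|
=\Big|\sum_{i=1}^jh_0[r_1,\dots,r_i]\prod_{i'=i}^j\frac1{|r_{i'}|}\Big|
\le C\,\frac{e^{-r_j^2/2}}{|r_j|}\prod_{i<j}\Big(\frac1d+\frac1{|r_i|}\Big).
\]
Summed over all $j$-tuples of roots with weights $\mu_{r_1}\cdots\mu_{r_j}$, this
gives at most $CjH(C\vartheta)^{j-1}$. By \eqref{double} it follows that
$|\Lambda(g_{12})|\le C\vartheta H$ and $|\Res(h\rho^l)|\le C^l\vartheta^{l-1}H$. So
the series \eqref{series} is at least $\Lambda(g)-C\vartheta H$. It remains to use
$e^x\ge1+x$.
\end{proof}

\section{Proof of Theorems \ref{full} and \ref{size}}\label{s:proof}

\paragraph{Arrival of the coefficients}
Let $0<\|x_i\|\le1$, $0<p_i<1$ and $\sum p_i\,x_i\otimes x_i=\la\,\id$. For
$0\le t\le\la$ put
\[
\tau=\la-t,\qquad u_i=p_i\tau/\la .
\]
Start from $\s_0=\emptyset$, and let the indices join $\s_t$ independently, the index
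$i$ at rate $p_i/(\la(1-u_i))$. Then $\P\{i\notin\s_t\}=(1-p_i)/(1-u_i)$, so we may
take $\s=\s_\la$. The conditional probability that $i\in\s$, given $\s_t$, is
$\zeta_i=1$ for $i\in\s_t$ and $\zeta_i=u_i$ otherwise. Define
\[
Y_t=\sum_i(\zeta_i-p_i)\,x_i\otimes x_i ,
\]
so that $Y_0=0$ and $Y_\la=S-\la\,\id$. Let $\nu_t^\pm(y)$ be the number of
eigenvalues of $\pm Y_t$ that are at least $y$. Both theorems rest on the following
reduction.

\begin{proposition}\label{reduce}
Let $0<\e\le1$, $\e/2\le\theta\le3\e$, $0<c_0\le1/20$ and $Q>0$. Suppose that for
all $t\in[0,\la]$, all $a,y\ge0$ and both signs,
\begin{equation}\label{hyp}
\log\E\exp\big(a\,\nu_t^\pm(\e\la-y)\big)\le nQ\exp(2a+\theta y-c_0\theta^2\tau).
\end{equation}
If $\e^2\la\ge C$, then $\P\{\|Y_\la\|\le\e\la\}\ge\exp(-CnQ)$. Here $C$ depends only
on $c_0$.
\end{proposition}

We prove this in the next three paragraphs, where constants may depend on $c_0$.

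\paragraph{The moving wall}
For large constants $K$ and $L$, put
\[
\ell=\ell(t)=\big(c_0\tau+L^2/\theta^2\big)^{1/2},\qquad b=b(t)=\e\la-K\ell .
\]
Form $P_B$ with the current $u_i$ and with $B=Y_t\oplus(-Y_t)$, and rescale it:
\[
P(y,z,w)=\ell^{-2n}P_B(b+\ell y,z,w),\qquad f=P(\cdot,0,0).
\]
These are functions of $t$ and of the set $\s_t$. Let $r_1\ge\dots\ge r_{2n}$ be the
roots of $f$, and let $v(t,\s_t)=\Gamma(f)$. We claim that, wherever $v>0$,
\begin{equation}\label{gen}
(\partial_t+\mathcal L)v\ge-Vv,\qquad
V=\frac C{\ell^2}\sum_je^{-\min(r_j,0)^2/2},
\end{equation}
where $\mathcal L$ is the generator of $\s_t$.

Let $g_1^i,g_2^i,g_{12}^i$ be the coefficients of $z_i$, $w_i$, $z_iw_i$ in $P$.
Define $\mu_r^i,\vartheta_i,H_i$ from them as in Lemma \ref{core}. Comparing leading
coefficients gives $\vartheta_i=2\|x_i\|^2/\ell\le6/L$, so the lemma applies when $L$
is large. Adding $p_ix/\la$ to $z_i$ and $w_i$, for all $i$, has the same effect as
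adding $x/\ell$ to $y$. Hence $\sum_i(p_i/\la)(g_1^i+g_2^i)=f'/\ell$, and
\begin{equation}\label{iso}
\sum_i\frac{p_i}\la\,\vartheta_iH_i\le\frac2{\ell^2}\sum_j\frac{e^{-r_j^2/2}}{|r_j|}.
\end{equation}

We compute the contribution of the index $i$ to $(\partial_t+\mathcal L)v/v$, in
units of $p_i/\la$. The change of the operator $1-u_i\partial_{z_i}\partial_{w_i}$
contributes $\Lambda(g_{12}^i)\ge-C\vartheta_iH_i$. For $i\in\s_t$ there is nothing
else. For $i\notin\s_t$, the drift of $Y_t$ contributes $\Lambda(g_1^i-g_2^i)$. In
addition, with $\gamma=1-u_i$, the polynomial jumps at rate $1/\gamma$ to
$f-\gamma g_1^i+\gamma g_2^i-\gamma^2g_{12}^i$. Apply Lemma \ref{core} with $z_i,w_i$
scaled by $\gamma$. The total contribution is then at least
\[
\Lambda(g_{12}^i)+\Lambda(g_1^i-g_2^i)+\Lambda(-g_1^i+g_2^i-\gamma g_{12}^i)
-C\gamma\vartheta_iH_i\ge-C\vartheta_iH_i .
\]

It remains to account for $b$ and $\ell$. Since $\ell'=-c_0/(2\ell)$, their motion
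gives the root $r_j<0$ the velocity $c_0(r_j-K)/(2\ell^2)\le-c_0K/(2\ell^2)$. With
\eqref{iso}, we obtain
\[
\frac{(\partial_t+\mathcal L)v}v\ge\frac1{\ell^2}\sum_j
\Big(\frac{c_0K}2\,h(r_j)-C\,\frac{e^{-r_j^2/2}}{|r_j|}\Big),
\]
where $C$ does not depend on $K$. We have $h>0$ on $(-\infty,0)$ and
$h(r)\ge1/(e|r|)$ on $[-1,0)$. So a large $K$ gives \eqref{gen}.

\paragraph{From the wall to the probability}
At points where $v=0$, the lower right derivative of $v$ in $t$ and $\mathcal Lv$ are
both nonnegative. The state space is finite, and $v$ and $V$ are continuous in $t$.
It follows from \eqref{gen} that the continuous function
$\E\big[v(t,\s_t)\exp\int_0^tV\big]$ has a nonnegative lower right derivative, and
so is nondecreasing. At $t=\la$ all $u_i$ vanish, and $v>0$ implies
$\|Y_\la\|<b<\e\la$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
v(0,\emptyset)^2\le\P\{\|Y_\la\|\le\e\la\}\cdot\E\exp\Big(2\int_0^\la V\,dt\Big).
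\end{equation}

If $\e^2\la$ is large, then $\ell(0)^2\le\la/10$. By Lemma \ref{weyl}, at $t=0$ we
have
\[
r_j\le\frac{4\sqrt\la-\e\la}{\ell(0)}+K\le-2\e\sqrt\la .
\]
Hence $1-\chi(r_j)\le e^{-4\e^2\la}$. Taking $t=0$, $y=\e\la$ and $a=1$ in
\eqref{hyp} shows that $Q\ge e^{-2-3\e^2\la}$. Thus $v(0,\emptyset)\ge\exp(-CnQ)$.

\paragraph{Bounding the exponential moment}
By Lemma \ref{weyl}, $r_j\le(\beta_j-\e\la)/\ell+C$, where $\beta_j$ are the
eigenvalues of $Y_t\oplus(-Y_t)$. Therefore
\[
2V\le\frac{C}{\ell^2}\sum_\pm\sum_{j\ge0}e^{-j^2/2}\,
\nu_t^\pm\big(\e\la-(j+C)\ell\big).
\]
Give the triples $(\pm,j,t)$ the measure
$d\varpi=c\,e^{-j^2/2}(\theta\ell^3)^{-1}dt$. Since
$\int_0^\la(\theta\ell^3)^{-1}dt\le2/(c_0L)$, its total mass is at most $1$ for a
suitable $c$. Then
\[
2\int_0^\la V\,dt\le\int C\theta\ell\cdot\nu_t^\pm\big(\e\la-(j+C)\ell\big)\,d\varpi .
\]
H\"older's inequality, in the form $\log\E\exp\int X\,d\varpi\le\int\log\E e^X d\varpi$,
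and \eqref{hyp} give
\begin{align*}
\log\E\exp\Big(2\int_0^\la V\,dt\Big)
&\le nQ\int\exp\big(C\theta\ell+j\theta\ell-c_0\theta^2\tau\big)\,d\varpi\\
&\le CnQ\int_0^\la\exp\Big(C\theta\ell+\frac{\theta^2\ell^2}2-c_0\theta^2\tau\Big)
\frac{dt}{\theta\ell^3}.
\end{align*}
As $c_0\theta^2\tau=\theta^2\ell^2-L^2$, the last exponent is bounded above. So the
right side is at most $CnQ$. In view of \eqref{cs}, this proves Proposition
\ref{reduce}.\qed

\paragraph{The Poisson bound}
Let $\theta=\log(1+\e)$. The operator
$Y_t+t\,\id=\sum(\zeta_i-u_i)\,x_i\otimes x_i$ is of the form in Proposition
\ref{count}(i), with $v=t$. Apply that proposition with $\pm\theta$, and use
$e^{-\theta}-1+\theta\le e^\theta-1-\theta$. The left side of \eqref{hyp} is at most
\[
\frac{Cn\exp\big(2a-\theta(\e\la-y)+t(e^\theta-1-\theta)\big)}{1+\theta\sqrt t}
\le\frac{Cn\exp\big(2a+\theta y-\la I(\e)-\theta^2\tau/2\big)}{1+\theta\sqrt t}.
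\]
Since
\begin{equation}\label{sqrt}
\theta\sqrt\la\le(1+\theta\sqrt t)(1+\theta\sqrt\tau),
\end{equation}
we get \eqref{hyp} with $Q=Cq$ and $c_0=1/20$. This proves \eqref{mean}.

\paragraph{The binomial bound}
In the setting of Theorem \ref{size}, all $u_i$ equal $u=\tau/s$. Take
$\theta=D'((1+\e)p)\in[\e/2,3\e]$, and put $m_t=\E e^{\theta(\zeta_1-p)}$. Then
$e^{-\theta\e\la}m_\la^s=e^{-sD((1+\e)p)}$. With probability at least $1/2$ we have
$1\notin\s_t$, and then the final value of $\zeta_1$ has conditional mean $u$ and
variance at least $u/2$. Hence $m_\la-m_t\ge c\theta^2u$, and
$m_t^s\le m_\la^se^{-c\theta^2\tau}$.

The set $\s_t$ contains each index with probability $p'=(p-u)/(1-u)\le1/2$. We have
$p's\ge t$ and
\[
Y_t=(1-u)\Big(\sum_{i\in\s_t}x_i\otimes x_i-p's\cdot\id\Big).
\]
The odd moments of $\zeta_1-p$ are nonnegative, so
$\E e^{-\theta(\zeta_1-p)}\le m_t$. Proposition \ref{count}(ii), with parameter
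$\pm(1-u)\theta$, bounds the left side of \eqref{hyp} by
$Cne^{2a-\theta(\e\la-y)}m_t^s/(1+\theta\sqrt t)$. By \eqref{sqrt} we get
\eqref{hyp} with $Q=Cq_s$ and a small absolute $c_0$. This proves Theorem
\ref{size}.\qed

\paragraph{Normalizing by the number of received coefficients}
It remains to prove \eqref{actual}. We first show that
\begin{equation}\label{union}
\P\{\text{failure in \eqref{actual}}\}\le C_2nq .
\end{equation}
For $n=1$ the failure probability is at most $e^{-\la}\le q$, so let $n\ge2$. Take
$F$ from \eqref{F} with $\theta=\log(1+\e)$ and $x_0=0$; then $F\ge1$ on
$[0,\infty)$. For a sign $\varsigma$ put $a=(1+\varsigma\e)/n$. Failure implies that
\[
\tr F\big(\varsigma(S-a|\s|\,\id)\big)\ge1
\]
for one of the two signs. This trace is a convex function of the indicators of the
events $i\in\s$. Its expectation can only grow if we replace them by independent
Poisson variables with mean $p$. Given the total number of vectors, $S$ is then a sum
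of independent, uniformly chosen operators $x_i\otimes x_i$.

For a profile $\tilde F$ on $\R$, apply \eqref{onestep} to $1+\eta\tilde F$, let
$\eta\to0$, and average over $i$. This gives
\[
\frac1m\sum_i\tr\tilde F(A+x_i\otimes x_i)
\le\tr\Big[\Big(1-\frac1n\Big)\tilde F(A)+\frac1n\tilde F(A+\id)\Big].
\]
The function on the right is again a profile, so we can iterate. We find that the
expected trace is at most $n\,\E F(X)$, where
\[
X=\varsigma\big((1-a)N-aN'\big)
\]
and $N,N'$ are independent Poisson variables with means $\la$ and $(n-1)\la$. After
tilting by $e^{\theta X}$ they remain independent and Poisson, with means at least
$c\la$. One of the coefficients $1-a$, $a$ is at least $1/2$. Conditioning on the
other variable and arguing as for \eqref{scalar}, we get
$\E F(X)\le C\,\E e^{\theta X}/(\e\sqrt\la)$.

Put $x=(e^{\varsigma\theta}-1)/n$ and $y=I(\e)/n$. Then $\varsigma\theta a\ge x+y$,
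and so
\[
\log\E e^{\theta X}=\la n\big((1+x)e^{-\varsigma\theta a}-1\big)
\le\la n\big((1+x)e^{-x}e^{-y}-1\big).
\]
We have $(1+x)e^{-x}\le(1-y)e^y$. For $\varsigma=-1$ this holds because
$-1<x\le-y$. For $\varsigma=1$ we have $2y\le x\le1/2$, whence
$x-\log(1+x)\ge x^2/3\ge-y-\log(1-y)$. Thus $\log\E e^{\theta X}\le-\la I(\e)$, and
\eqref{union} follows.

If $C_2nq\le1/2$, then \eqref{union} implies \eqref{actual}. Otherwise apply
\eqref{mean} with $\e-1/(\e\la)$ in place of $\e$, which changes $q$ by a bounded
factor. We get $\|S-\la\,\id\|\le\e\la-1/\e$ with probability at least
$\exp(-C_3nq)$. If also $\big||\s|-k\big|\le n/(2\e)$, then
\[
\Big\|S-\frac{|\s|}n\,\id\Big\|\le\e\la-\frac1{2\e}\le\e\,\frac{|\s|}n .
\]
When $\e^2\la$ is large, $1/(12\e^2\la)\ge(C_3+4C_2)q$. The right side of
\eqref{card} is then at most $\frac12\exp(-C_3nq)$. So the probability in
\eqref{actual} is at least $\frac12\exp(-C_3nq)\ge\exp(-(C_3+2C_2)nq)$, and Theorem
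\ref{full} is proved.\qed

\end{document}
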